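# A short proof of Léonard's Feynman–Kac theorem, without entropy or ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léonard proved that the function $g$ given by the Feynman–Kac formula, with merely measurable data, satisfies the Feynman–Kac equation in the sense of extended generators. He also proved that $\log g$ satisfies an extended Hamilton–Jacobi–Bellman (HJB) equation, and that the associated path measure has drift $b+a\widetilde\nabla\log g$. We give a short proof using only textbook stochastic calculus. It also removes three hypotheses: finite relative entropy, invertibility of $a$, and local boundedness of $a$.

## 1. Introduction

Let $R$ be the law of a Markov diffusion with drift $b$ and diffusion matrix $a$. Consider

$$P=f_0(X_0)\,e^{\int_0^TV(t,X_t)dt}\,g_T(X_T)\,R,\qquad g(t,x)=E_R\Big[e^{\int_t^TV(s,X_s)ds}g_T(X_T)\,\Big|\,X_t=x\Big].$$

For smooth data, $g$ solves a linear parabolic equation, $\log g$ solves an HJB equation, and $P$ has drift $b+a\nabla\log g$.

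**Previous results.** Léonard [L, Theorems 5.9 and 5.24], continuing [L11], extended these three statements to measurable data. He assumes a uniqueness property of $R$, that $a$ is invertible and locally bounded, and that the relative entropy $H(P|R)$ is finite. To my knowledge his is the only proof of the full theorem. It uses:

- a theory of Nelson's stochastic derivatives and their localization;
- an approximation of the carré du champ, and an extended Itô formula;
- Brownian martingale representation;
- entropy estimates, and the finite-entropy Girsanov theory of [L12].

Bourdais, Oudjane and Russo [BOR] treat the case where $V$ is bounded above and pathwise integrable, $g_T$ is bounded and positive, and $f_0$ is constant. Then $P\sim R$ with bounded density. They obtain the linear equation quickly, by integration by parts on the density process. For the drift they establish an "Ideal Property" of the domain of the generator, by what they call delicate Dellacherie–Meyer type arguments. They allow jumps and need no uniqueness, so their results neither contain Léonard's nor are contained in ours.

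**What is new.** We give a direct proof of all of Léonard's theorem. Of his hypotheses listed above, we keep only the uniqueness property. The proof has three steps.

1. The density process $Z$ of $P$ is a stochastic integral.
2. We have $\log g(t,X_t)=\log Z_t-\log f_0(X_0)-\int_0^tV$, and Itô's formula applies to the right side.
3. The resulting integrand is a function of $(t,X_t)$. Indeed, it is obtained by differentiating a bracket. The left derivative depends only on the past and the right derivative only on the future. By the Markov property, their common value depends only on the present.

None of the machinery listed above is used, and no result of [L] or [BOR] is invoked. The auxiliary results of [L], on stochastic derivatives and on criteria for finite entropy, are not needed and are not reproved.

**Credit.** The ingredients have classical ancestors. Step 1 is a case of the Jacod–Yor theorem [JY]. We prove it by Dellacherie's perturbation argument [D], which the positivity of $Z$ makes very short. The factorization in Step 2 is that of Doob's $h$-transform, and is also used in [L] and [BOR]. Step 3 is an elementary form of Motoo's theorem on additive functionals. Versions for Markov families appear in [CJPS] and [BR, Proposition 4.14], and the idea of differentiating along the path comes from that theory. Lemma 1 is Doob's construction of measurable densities.

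## 2. Setting and statement

Let $X$ be the canonical process on $\Omega=C([0,T],\mathbb R^n)$. Put $\bar X_t=(t,X_t)$ and $\mathcal F_{[s,t]}=\sigma(X_r:s\le r\le t)$. In integrands, functions of $(t,x)$ are evaluated at $\bar X_t$. We use the conventions $0\cdot\infty=0$ and $\inf\emptyset=\infty$.

A measure $Q$ on $\Omega$ is *Markov* if its marginals $Q_t$ are $\sigma$-finite and

$$E_Q[\xi\mid\mathcal F_{[0,t]}]=E_Q[\xi\mid X_t]$$

for all $t$ and all $\mathcal F_{[t,T]}$-measurable $\xi\ge0$.

Let $a$ be a Borel field of symmetric nonnegative matrices on $[0,T]\times\mathbb R^n$, and write $|z|_a^2=z\cdot az$. For a Borel vector field $c$, we write $Q\in\mathrm{MP}(a,c)$ if $\int_0^T(|c|+\|a\|)\,dt<\infty$ $Q$-a.e. and $X-X_0-\int_0^\cdot c\,dt$ is a local $Q$-martingale with bracket $\int_0^\cdot a\,dt$.

**The reference measure.** Let $R\in\mathrm{MP}(a,b)$ be a Markov measure, possibly of infinite mass. Put $M=X-X_0-\int_0^\cdot b\,dt$, and let $(\mathcal F_t)$ be the usual augmentation of the canonical filtration. Léonard's uniqueness condition is

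$$R'\in \mathrm{MP}(a,b),\quad R'_0=R_0,\quad R'\ll R\quad\Longrightarrow\quad R'=R.\tag{U}$$

**The data.** Let $f_0,g_T:\mathbb R^n\to[0,\infty)$ and $V:[0,T]\times\mathbb R^n\to[-\infty,\infty)$ be Borel. Set

$$K_{s,t}=e^{\int_s^tV^+dr}\cdot e^{-\int_s^tV^-dr}\in[0,\infty],\qquad D=f_0(X_0)\,K_{0,T}\,g_T(X_T).$$

Thus $K_{s,t}=\exp\int_s^tV\,dr$ whenever this integral is defined. We always have $K_{0,T}=K_{0,t}K_{t,T}$. Also, $0<K_{0,t}<\infty$ if and only if $\int_0^t|V|\,dr<\infty$.

Let $g:[0,T]\times\mathbb R^n\to[0,\infty]$ be any Borel function such that, for every $t$,

$$g(\bar X_t)=E_R[K_{t,T}\,g_T(X_T)\mid X_t]\qquad R\text{-a.e.}$$

Such a function exists by Step 0 below. Put $\psi=\log g$ and $P=D\,R$.

**Extended generators and gradients** [L, §§2–4]. A *$P$-localizing sequence* is an increasing sequence of $[0,T]\cup\{\infty\}$-valued stopping times $\tau_k$ with $\tau_k\to\infty$ $P$-a.s. For Borel functions $u,v$ with $\int_0^T|v|\,dt<\infty$ $P$-a.s., put

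$$N^u_0=0,\qquad N^u_t=u(\bar X_t)-u(\bar X_0)-\int_0^tv\,ds.$$

- We write $u\in\operatorname{dom}\mathcal L^{R,P}$ and $\mathcal L^{R,P}u=v$ if, for some $P$-localizing sequence, each $N^u_{\cdot\wedge\tau_k}$ is an $R$-martingale.
- We write $\widetilde\nabla^{R,P}u=\gamma$, for a Borel vector field $\gamma$, if these martingales can be taken to be the $L^2(R)$ stochastic integrals $\int_0^{\cdot\wedge\tau_k}\gamma\cdot dM$.
- $\mathcal L^P$ and $\widetilde\nabla^P$ are defined in the same way, with $P$ in place of $R$ and the $P$-martingale part of $X$ in place of $M$.

As in [L], we work with regular versions: $u(\bar X)$ is replaced by a modification for which the stopped processes are continuous. Remark 1 shows that the theorem also holds without this convention. By uniqueness of the semimartingale decomposition, $v$ and $a\gamma$ are unique $dt\,P_t(dx)$-a.e. So is $\gamma$ when $a$ is invertible.

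**Theorem.** *Let $R\in\mathrm{MP}(a,b)$ be Markov and satisfy* (U). *Suppose that $P$ is a probability measure. Then $P$ is Markov, $0<g(t,\cdot)<\infty$ $P_t$-a.e. for each $t$, and $\psi(T,\cdot)=\log g_T$ $P_T$-a.e. Moreover there is a Borel vector field $\gamma$ with the following properties, where identities hold $dt\,P_t(dx)$-a.e.*

**(a)** *$\psi\in\operatorname{dom}\mathcal L^{R,P}$, $\ \widetilde\nabla^{R,P}\psi=\gamma$, and*
$$\mathcal L^{R,P}\psi+\tfrac12|\gamma|_a^2+V=0.$$

**(b)** *$P\in\mathrm{MP}(a,\,b+a\gamma)$.*

**(c)** *$\psi\in\operatorname{dom}\mathcal L^{P}$, $\ \widetilde\nabla^{P}\psi=\gamma$, and*
$$\mathcal L^P\psi=\tfrac12|\gamma|_a^2-V=\mathcal L^{R,P}\psi+|\gamma|_a^2 .$$

**(d)** *$g\in\operatorname{dom}\mathcal L^{R,P}$, $\ \widetilde\nabla^{R,P}g=g\gamma$, and*
$$(\mathcal L^{R,P}+V)g=0 .$$

Parts (a)–(c) contain [L, Theorem 5.9], and part (d) contains [L, Theorem 5.24].

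## 3. Tools

Besides Itô's formula, we use three facts valid on any filtered probability space satisfying the usual conditions.

**(T1) Brackets** [JS, I.4.47 and §III.6]. The bracket of two semimartingales is the limit in probability of the sums of products of their increments, along partitions with mesh tending to $0$. Semimartingales, brackets and stochastic integrals are preserved on passing to an absolutely continuous probability.

**(T2) Girsanov's theorem** [JS, III.3.5 and III.3.11]. Let $Q\ll R$ be probabilities, with density process $Z$, and let $M$ be a continuous local $R$-martingale. Then $Q(\inf_tZ_t>0)=1$, and $M-\int Z_-^{-1}\,d[Z,M]$ is a local $Q$-martingale with the same bracket as $M$.

**(T3) Kunita–Watanabe projection** [JS, III.4.11]. Let $M$ be a continuous vector local martingale with bracket $\int a\,dt$. For every local martingale $Z$ there is a predictable $H$ such that $\int_0^T|H|_a^2\,dt<\infty$ a.s. and $[Z-\int H\cdot dM,\,M]=0$.

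The first lemma only supplies jointly measurable versions.

**Lemma 1.** *Let $Q$ be a probability on $\Omega$ and $\xi$ a jointly measurable $[0,\infty]$-valued process. There is a Borel function $u$ such that $u(\bar X_t)=E_Q[\xi_t\mid X_t]$ a.s. for every $t$.*

*Proof.* Suppose first that $\xi$ is bounded. Let $I_m(x)$ be the half-open dyadic cube of side $2^{-m}$ containing $x$. With $0/0=0$, put

$$u(t,x)=\limsup_{m\to\infty}\frac{E_Q[\xi_t\,\mathbf 1_{\{X_t\in I_m(x)\}}]}{Q(X_t\in I_m(x))}.$$

This function is Borel by Fubini's theorem. It has the required property by martingale convergence. For general $\xi$, take the supremum over $j\in\mathbb N$ of the functions obtained from $\xi\wedge j$. ∎

The second lemma produces the gradient.

**Lemma 2.** *Let $Q$ be a Markov probability under which $X$ is a semimartingale. Let $Y$ be a continuous $Q$-semimartingale such that each $Y_t$ is a.s. a Borel function of $X_t$. Suppose $[Y,X]=\int_0^\cdot c_s\,ds$ for a jointly measurable process $c$. Then $c=v(\bar X)$ $dt\otimes Q$-a.e. for some Borel vector field $v$.*

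*Proof.* Treat one coordinate $C=[Y,X^i]$ at a time, and add the $Q$-null sets to all $\sigma$-fields. By (T1), $C_t-C_s$ is $\mathcal F_{[s,t]}$-measurable. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $t$,

$$c_t=\lim_{m\to\infty}m\,(C_t-C_{t-1/m})=\lim_{m\to\infty}m\,(C_{t+1/m}-C_t)\qquad\text{a.s.}$$

For such $t$, the variable $c_t$ is measurable for both $\mathcal F_{[0,t]}$ and $\mathcal F_{[t,T]}$. The Markov property gives

$$c_t^\pm=E_Q[c_t^\pm\mid\mathcal F_{[0,t]}]=E_Q[c_t^\pm\mid X_t].$$

Apply Lemma 1 to $c^+$ and $c^-$. Let $v$ be the difference of the two resulting functions where both are finite, and $0$ elsewhere. ∎

## 4. Proof of the theorem

### Step 0. We may assume that $R$ is a probability

Choose a Borel $w:\mathbb R^n\to(0,\infty)$ with $\int w\,dR_0=1$, and replace $(R,f_0)$ by $(w(X_0)R,\ f_0/w)$. Multiplying a path measure by $w(X_0)$ changes neither its null sets, nor its conditional expectations given the past, nor its local martingales null at $0$. So the hypotheses, $P$ and $g$ are unchanged.

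To transfer the conclusions back, reset $\tau_k$ to $0$ on $\{w(X_0)<1/k\}$. On the complement $R\le k\,w(X_0)R$, so integrability is preserved.

From now on $R$ is a probability. Lemma 1, applied to $\xi_t=K_{t,T}\,g_T(X_T)$, shows that $g$ exists.

### Step 1. The density process is a stochastic integral

Let $Z$ be the càdlàg martingale $E_R[D\mid\mathcal F_t]$, and take $H$ from (T3). Put

$$S=E_R[D\mid X_0]+\int_0^\cdot H\cdot dM,\qquad N=Z-S .$$

Then $[N,M]=0$ and $E_R[N_0\mid X_0]=0$.

Fix $k\ge1$ and let $\sigma=\inf\{t:|S_t-S_0|\ge k\}$. The stopped process $N^\sigma$ is a martingale. Since $Z\ge0$ and $S$ is continuous, $N^\sigma\ge-(S_0+k)$. Hence

$$Z'=1+\frac{N^\sigma}{S_0+k}$$

is a nonnegative martingale, with $E_R[Z'_T\mid X_0]=1$ and $[Z',M]=0$.

The probability $R'=Z'_T\,R$ therefore has initial law $R_0$, and it belongs to $\mathrm{MP}(a,b)$ by (T2). By (U), $Z'_T=1$, so $N^\sigma=0$. Letting $k\to\infty$ gives

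$$Z=E_R[D\mid X_0]+\int_0^\cdot H\cdot dM.\tag{1}$$

In particular $Z$ is continuous and $Z_0$ is a function of $X_0$. So $Z_t$ is $\mathcal F_{[0,t]}$-measurable up to null sets, and $Z_t=E_R[D\mid\mathcal F_{[0,t]}]$.

Let $\zeta=\inf\{t\in[0,T]:Z_t=0\}$. By (T2), $P(\zeta=\infty)=1$.

### Step 2. Take the logarithm

For $\mathcal F_{[t,T]}$-measurable $\xi\ge0$, the Markov property of $R$ gives

$$E_R[D\,\xi\mid\mathcal F_{[0,t]}]=f_0(X_0)\,K_{0,t}\,E_R[K_{t,T}\,g_T(X_T)\,\xi\mid X_t].\tag{2}$$

No integrability is needed, because all factors are nonnegative. Taking $\xi=1$,

$$Z_t=f_0(X_0)\,K_{0,t}\,g(\bar X_t)\qquad R\text{-a.s.}\tag{3}$$

On $\{t<\zeta\}$ the product lies in $(0,\infty)$, so each of its three factors does. In particular $0<g(\bar X_t)<\infty$ $P$-a.s. Dividing (2) by (3) shows that $E_P[\xi\mid\mathcal F_{[0,t]}]$ is a function of $X_t$, so $P$ is Markov. The terminal condition holds because $K_{T,T}=1$.

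Now use (3) at all rational times and at $T$. It follows that, $R$-a.s., $f_0(X_0)>0$ and $\int_0^t|V|\,ds<\infty$ for every $t\in[0,T]$ with $t<\zeta$. For these $t$ define

$$Y_t=\log Z_t-\log f_0(X_0)-\int_0^tV\,ds,$$

and for $t\ge\zeta$ put $Y_t=\psi(\bar X_t)$. By (3), $Y$ is an $R$-modification of $\psi(\bar X)$. It is continuous before $\zeta$.

Put $\beta=\mathbf 1_{\{Z>0\}}H/Z$. By (1) and Itô's formula,

$$dY=\beta\cdot dM-\big(\tfrac12|\beta|_a^2+V\big)\,dt\qquad\text{for }t<\zeta,\ R\text{-a.s.}\tag{4}$$

### Step 3. The integrand is a vector field

Under $P$ we have $\zeta=\infty$. So by (4) and (T1), $Y$ is a continuous $P$-semimartingale on $[0,T]$ with $[Y,X]=\int_0^\cdot a\beta\,dt$. Lemma 2 gives a Borel field $v$ such that $a\beta=v(\bar X)$ $dt\otimes P$-a.e.

Set $\gamma=a^\dagger v$, where $a^\dagger=\lim_{\varepsilon\downarrow0}(a^2+\varepsilon I)^{-1}a$ is the pseudo-inverse of $a$. This field is Borel. Since $aa^\dagger a=a$, we have $a\beta=a\gamma$, and hence $|\beta-\gamma|_a=0$, $dt\otimes P$-a.e.

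On $\mathcal F_t$ we have $P=Z_tR$, and $Z_t>0$ on $\{t<\zeta\}$. So $|\beta-\gamma|_a=0$ also holds $dt\otimes R$-a.e. on $\{t<\zeta\}$. We may therefore replace $\beta$ by $\gamma(\bar X)$ in (4). Applying Itô's formula once more, we obtain, $R$-a.s. for $t<\zeta$,

$$dY=\gamma\cdot dM-\big(\tfrac12|\gamma|_a^2+V\big)\,dt,\tag{5}$$

$$d\,e^{Y}=g\gamma\cdot dM-Vg\,dt.\tag{6}$$

In the integrands of (6) we used that $e^Y=g(\bar X)$ $dt\otimes R$-a.e., by Fubini's theorem.

### Conclusion

Put

$$\Lambda_t=\frac1{Z_t}+\int_0^t(1+e^{2Y})\,|\gamma|_a^2\,ds\quad(t<\zeta),\qquad\Lambda_t=\infty\quad(t\ge\zeta).$$

This process is adapted, continuous with values in $[0,\infty]$, and finite before $\zeta$. Hence $\tau_k=\inf\{t:\Lambda_t\ge k\}$ is a $P$-localizing sequence, and $\tau_k\wedge T<\zeta$ whenever $\tau_k>0$.

Stopped at $\tau_k$, the stochastic integrals in (5) and (6) have brackets at most $k$, so they are square-integrable $R$-martingales. The $dt$ terms are integrable on $[0,T]$ $P$-a.s., because $\zeta=\infty$ and $Y$ is continuous. Thus (5) proves **(a)**, and (6) proves **(d)**.

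By (1), $Z^{-1}d[Z,M]=a\beta\,dt=a\gamma\,dt$ under $P$. By (T2), $M^P=M-\int_0^\cdot a\gamma\,dt$ is a local $P$-martingale with bracket $\int_0^\cdot a\,dt$. This is **(b)**.

Finally, substituting $dM=dM^P+a\gamma\,dt$ in (5) gives

$$dY=\gamma\cdot dM^P+\big(\tfrac12|\gamma|_a^2-V\big)\,dt\qquad P\text{-a.s.},$$

which is **(c)**. ∎

## 5. Remarks

These remarks are not used in the proof above.

**Remark 1: the theorem also holds for the unmodified processes.** One may ask that $N^\psi_{\cdot\wedge\tau_k}$ and $N^g_{\cdot\wedge\tau_k}$ be martingales when they are formed from $\psi(\bar X)$ and $g(\bar X)$ themselves. It suffices to choose the $\tau_k$ countably valued, since then $\psi(\bar X_{t\wedge\tau_k})=Y_{t\wedge\tau_k}$ a.s. for every $t$. This is possible by the usual argument for announcing a predictable time [DM, Ch. IV], which we recall.

Let $\theta_r=\inf\{t:\Lambda_t\ge r\}$, and fix $k$. By continuity, $\theta_{k-1/m}\uparrow\theta_k$, and $\theta_{k-1/m}<\theta_k$ whenever $0<\theta_{k-1/m}<\infty$. Round $\theta_{k-1/m}$ up to a dyadic grid of $[0,T]$, leaving $0$ and $\infty$ unchanged. If the grid is fine enough, the resulting stopping time $\rho_m$ satisfies $R(\rho_m>\theta_k)\le2^{-m}$.

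Almost surely, $\rho_m\le\theta_k$ for large $m$ and $\rho_m\to\theta_k$. So the infimum $\tau'_k=\inf_m\rho_m$ is attained. This stopping time is therefore countably valued, and $\theta_{k-1}\le\tau'_k\le\theta_k$. Use $\tau_k'$ in place of $\tau_k$.

**Remark 2: the paths of $g(\bar X)$ itself need not be continuous.** This can happen for every choice of $g$, even under the hypotheses of [L].

Let $\rho$ be a Bessel process of dimension $3/2$ started at $1$, and let $\varepsilon$ be an independent fair sign. Let $R$ be the law of $\varepsilon\rho$. We use standard facts on Bessel processes [RY, Ch. XI]. The measure $R$ lies in $\mathrm{MP}(1,b)$ with $b(x)=\mathbf 1_{\{x\neq0\}}/(4x)$. It is Markov, because $\varepsilon=\operatorname{sign}X_t$ a.s. for each $t$. It satisfies (U), because the squared Bessel equation has a strong solution, so that $X$ is $R$-a.s. a function of $X_0$ and the Brownian motion $M$.

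Take $V=0$, $f_0=2/3$ and $g_T=1+\mathbf 1_{(0,\infty)}$. Then $g(\bar X_t)=g_T(\varepsilon)$ a.s. for each $t$. Let $\theta$ be the first zero of $\rho$. If $g(\bar X)$ were right-continuous, we would have $g(\theta,0)=g_T(\varepsilon)$ a.s. on $\{\theta<T\}$. This is impossible, since that event has positive probability and $\theta$ is independent of $\varepsilon$.

**Remark 3: only pathwise integrability of $V$ is available.** The proof in [L] uses the assertion that finite entropy implies $E_P\int_0^T|V|\,dt<\infty$ [L, Lemma 5.17]. This can fail.

Let $T=2$, and let $R$ be real Brownian motion with a Cauchy initial law. Take $V(t,x)=x$ for $t<1$ and $V(t,x)=-x$ for $t\ge1$, with $g_T=1$ and $f_0$ the normalizing constant. Under $R$, the integral $\int_0^2V\,dt$ is a Gaussian functional of $X-X_0$, so $H(P|R)<\infty$. Under $P$, the variable $X_0$ is still Cauchy and independent of $X-X_0$. Hence $E_P|V(\bar X_t)|=\infty$ for every $t$.

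Our proof needs only that $\int_0^T|V|\,dt<\infty$ $P$-a.s., which follows from (3).

## References

[BOR] T. Bourdais, N. Oudjane, F. Russo, *Exponential twist of probability measures: drift correction in term of a generalized gradient*, arXiv:2407.08291, version of August 2026.

[BR] A. Barrasso, F. Russo, *A note on time-dependent additive functionals*, arXiv:1708.05667.

[CJPS] E. Çinlar, J. Jacod, P. Protter, M. J. Sharpe, *Semimartingales and Markov processes*, Z. Wahrsch. Verw. Gebiete 54 (1980), 161–219.

[D] C. Dellacherie, *Intégrales stochastiques par rapport aux processus de Wiener ou de Poisson*, Séminaire de Probabilités VIII, Springer, 1974, 25–26.

[DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential*, North-Holland, 1978.

[JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[JY] J. Jacod, M. Yor, *Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales*, Z. Wahrsch. Verw. Gebiete 38 (1977), 83–125.

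[L] C. Léonard, *Feynman-Kac formula under a finite entropy condition*, Probab. Theory Related Fields 184 (2022), 1029–1091; arXiv:2104.09171. Numbering follows the version of June 2022.

[L11] C. Léonard, *Stochastic derivatives and generalized h-transforms of Markov processes*, arXiv:1102.3172.

[L12] C. Léonard, *Girsanov theory under a finite entropy condition*, Séminaire de Probabilités XLIV, Springer, 2012, 429–465.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
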